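\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\half}{\tfrac12}

\newcommand{\parameterizedproblem}[4]{
\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\noindent \textsc{#1} \hfill \textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4
\end{minipage}}
\medskip
}

\begin{document}
\title{Partial Labellings, Shortest Paths and FPT Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Half-integral relaxations lie behind several of the fastest known FPT
algorithms for deletion problems. A central example is the theorem of Iwata,
Wahlstr\"om and Yoshida that \textsc{Group Feedback Vertex Set} can be solved in
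time $O^*(4^k)$, even if the group is available only through an oracle. The
existing proofs rest either on a structural study of a linear program of
exponential size, or on an augmenting path theory for half-integral packings.

We give a short proof that needs neither. The relaxation is an integer-valued
cost on partial labellings. Its persistence follows from a vertex-by-vertex
count, and its optimum is computed by running Dijkstra's algorithm repeatedly
and making the walks that it finds heavier. The algorithm is deterministic, and
the proof uses no outside results.

The same proof solves vertex-deletion \textsc{Unique Label Cover} with label set
$\Sigma$ in time $O^*((2|\Sigma|)^k)$, which implies the known bound of
$O^*(|\Sigma|^{2k})$.
\end{abstract}

\section{Introduction}

Linear programming has become a standard tool in the design of parameterized
algorithms. In the method known as \emph{LP-branching}, one maintains an LP lower
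bound alongside the budget $k$, and branches only when the gap between the two
shrinks by at least $\half$ in every branch. The method was developed for
\textsc{Node Multiway Cut}~\cite{Guillemot,CPPW} and \textsc{Vertex
Cover}~\cite{LNRRS}. Iwata, Wahlstr\"om and Yoshida~\cite{IWY} extended it to
\textsc{Group Feedback Vertex Set} (GFVS), with a running time of $O^*(4^k)$, and
to \textsc{Unique Label Cover}, with a running time of $O^*(|\Sigma|^{2k})$.
(The notation $O^*$ hides factors polynomial in the input size.) These algorithms
are easy to describe. The effort lies in the properties of the relaxation, and it
is this part that we simplify.

\subsection{Half-integrality and persistence}

LP-branching asks three things of a relaxation. It should be
\emph{half-integral}, so that progress comes in steps of $\half$; it should be
\emph{persistent}, meaning that the integral part of a relaxed optimum extends to
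a true optimum; and it should be solvable in polynomial time. For GFVS with a
group oracle, we know of three treatments.

The original proof~\cite{IWY} relaxes the problem to a valued CSP, and derives
persistence from the $k$-submodularity of the cost functions, which is checked by
case analysis. A series of exchange arguments then shows that an LP for this CSP
is half-integral. As this LP has variables for every group element, it is shown
to be equivalent to a second LP with exponentially many constraints, which is
solved through a separation oracle.

Lee and Wahlstr\"om~\cite{LW} avoid CSPs, and cover the more general class of
biased graphs. They study the minimum-weight constraints of a rooted LP, obtain a
separation oracle, half-integrality and persistence, and then show that solutions
of the rooted problem can be assembled into a global one. Iwata, Yamaguchi and
Yoshida~\cite{IYY} dispense with the LP solver and reach linear time. They do so
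by an augmenting path algorithm for half-integral packings of paths and
``wheels'', and they take persistence from~\cite{IWY}.

\subsection{Our results}

We reprove that GFVS can be solved deterministically in time $O^*(4^k)$ with
oracle access to the group (Theorem~\ref{thm:gfvs}). The same argument solves
\textsc{Unique Label Cover} in time $O^*((2|\Sigma|)^k)$
(Theorem~\ref{thm:ulc}).

The idea is to let true and relaxed solutions be the same objects, namely
consistent partial labellings, and to change only the price. In the true problem,
every unlabelled vertex is charged. In the relaxation, an unlabelled vertex is
charged for the number of different labels forced on it, up to a maximum of two.
The relaxed optimum $\lambda$ is then an integer by definition, and persistence
is a direct count (Lemma~\ref{lem:persist}).

Moreover, the branching needs only the number $\lambda$
(Lemma~\ref{lem:branch}), and an integer is determined by any sufficiently close
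estimate. Given weights on the vertices, one run of Dijkstra's algorithm produces
an inconsistent walk whose weight gives an upper bound on $\lambda$
(Lemma~\ref{lem:round}). If we repeatedly make this walk heavier, the bound soon
drops below $\lambda+1$ (Lemma~\ref{lem:compute}). Thus no LP is solved and no
packing is maintained. Labels are only carried along edges and compared, so
oracle groups need no separate treatment.

Half-integrality of the underlying LP comes out as a by-product
(Corollary~\ref{cor:lp}). In the appendix, which the algorithms do not use, we
also give a short proof of the half-integrality theorem of~\cite{IWY} for their
explicit LP. We do not reprove the linear-time algorithms of~\cite{IWY,IYY} or
the results of~\cite{IWY} on general valued CSPs; our polynomial factors are
large.

\subsection{Related work}

The ingredients of our proof have clear precedents; the contribution is a
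formulation in which each takes only a few lines. The relaxation, its
persistence, and the plan of growing a labelled region one vertex at a time are
due to~\cite{IWY}, and our cost is a vertex-based form of theirs. Our proof of
persistence is an exchange argument in the tradition of important
separators~\cite{Marx}; see also~\cite{Guillemot,CPPW,LW}. Our \emph{conflicts}
are the conflicting walks of~\cite{IYY}, which correspond to the double paths
of~\cite{IWY}.

Shortest paths are used for separation in~\cite{IWY,LW}. Averaging over the
radius of a ball is a standard rounding device, used for \textsc{Node Multiway
Cut} by Chekuri and Madan~\cite{CM}; half-integrality for that problem is due to
Garg, Vazirani and Yannakakis~\cite{GVY}. The reweighting is the multiplicative
weights method, in the style of Garg and K\"onemann~\cite{GK}.

GFVS was shown to be FPT by Guillemot~\cite{Guillemot} for groups of bounded
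size, and by Cygan, Pilipczuk and Pilipczuk~\cite{CPP} in the oracle model. For
\textsc{Unique Label Cover}, the first FPT algorithm is due to Chitnis et
al.~\cite{CCHPP}. A remark in~\cite{IWY} refines the bound for this problem in
terms of the number of components left by the solution, which gives
$O^*((2|\Sigma|)^k)$ for edge deletion. We have not seen this bound stated for
vertex deletion.

\section{Preliminaries}
\label{sec:prel}

Graphs are undirected and loopless, and may have parallel edges. We write $n=|V|$.
An \emph{instance} $I$ over a label set $\Sigma$ consists of
\begin{itemize}
\item a graph $G=(V,E)$;
\item for every edge $uv$, permutations $\pi_{uv}$ and $\pi_{vu}=\pi_{uv}^{-1}$
  of $\Sigma$ (parallel edges have their own permutations); and
\item for every vertex $v$, a finite set $L(v)\subseteq\Sigma$ of \emph{demands}.
\end{itemize}
Evaluating a permutation and comparing two labels each count as one step. In a
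\emph{group instance}, $\Sigma$ is a group, possibly infinite, and every
$\pi_{uv}$ is multiplication on the right by a group element.

For a map $\beta\colon B\to\Sigma$ with $B\subseteq V$, the labels \emph{forced}
on a vertex $v\in V$ are
\[
L_\beta(v)=L(v)\cup\{\pi_{uv}(\beta(u)) : uv\in E,\ u\in B\}.
\]
We call $\beta$ a \emph{labelling} if $L_\beta(v)\subseteq\{\beta(v)\}$ for every
$v\in B$, i.e., if it satisfies all edges and demands within $B$. Thus labellings
are always consistent, but may be partial. We say that $\beta$ \emph{deletes} the
vertices of $V\setminus B$. A labelling is \emph{optimal} if it deletes as few
vertices as possible, and $\OPT(I)$ denotes this number. A pair $(I,k)$ is
\emph{positive} if $\OPT(I)\le k$.

\section{A Discrete Relaxation and FPT Branching}
\label{sec:branch}

We begin with the relaxation.

\begin{definition}
Let $\beta$ be a labelling with domain $B$. Put $c_\beta(v)=0$ for $v\in B$, and
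$c_\beta(v)=\min\{2,|L_\beta(v)|\}$ for $v\notin B$. The \emph{cost} of $\beta$ is
$c(\beta)=\sum_{v\in V}c_\beta(v)$, and $\lambda(I)$ is the minimum cost of a
labelling of $I$.
\end{definition}

Since a deleted vertex costs at most $2$, we have
$0\le\lambda(I)\le 2\,\OPT(I)\le 2n$. The relaxation is persistent in the
following sense.

\begin{lemma}
\label{lem:persist}
Every labelling of minimum cost extends to an optimal labelling.
\end{lemma}
\begin{proof}
Let $\beta$ have minimum cost and let $\phi$ be optimal, with domains $B$ and $F$
respectively. Let
\[
Y=\{v\in F\setminus B : L_\beta(v)\not\subseteq\{\phi(v)\}\},
\]
and extend $\beta$ by the values of $\phi$ on $F\setminus(B\cup Y)$. By the choice
of $Y$, the edges between the two parts are satisfied, so this is a labelling.
Its domain has size $|F|+|B\setminus F|-|Y|$. It therefore suffices to show that
$|Y|\le|B\setminus F|$.

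Let $\alpha$ be the restriction of $\beta$ to the vertices of $B\cap F$ on which
$\beta$ and $\phi$ agree. This is a labelling, and
$L_\alpha(v)\subseteq L_\beta(v)\cap L_\phi(v)$ for every $v$. We compare the
costs of $\alpha$ and $\beta$ at each vertex.
\begin{itemize}
\item If $v\in B\cap F$, then $L_\alpha(v)\subseteq\{\beta(v)\}\cap\{\phi(v)\}$.
  So either $\alpha$ labels $v$ or $L_\alpha(v)$ is empty, and
  $c_\alpha(v)=0=c_\beta(v)$.
\item If $v\in B\setminus F$, then $L_\alpha(v)\subseteq\{\beta(v)\}$, so
  $c_\alpha(v)\le 1=c_\beta(v)+1$.
\item If $v\in Y$, then $L_\alpha(v)\subseteq L_\beta(v)\cap\{\phi(v)\}$. This is
  a proper subset of $L_\beta(v)$ with at most one element, so
  $c_\alpha(v)\le c_\beta(v)-1$.
\item If $v\notin B\cup Y$, then $c_\alpha(v)\le c_\beta(v)$, as
  $L_\alpha(v)\subseteq L_\beta(v)$.
\end{itemize}
Summing up, $0\le c(\alpha)-c(\beta)\le|B\setminus F|-|Y|$.
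\end{proof}

Next we turn persistence into an algorithm, assuming for the moment that
$\lambda$ can be computed.

\begin{lemma}
\label{lem:branch}
Given a black box for $\lambda$, we can decide whether $(I,k)$ is positive in
time $O^*(4^k)$ for group instances, and in time $O^*((2|\Sigma|)^k)$ for
arbitrary instances with $2\le|\Sigma|<\infty$.
\end{lemma}
\begin{proof}
The \emph{gap} of $(I,k)$ is $2k-\lambda(I)$. If the gap is negative, we reject.
Otherwise, if $V$ is empty, we accept. In all other cases we form \emph{children}
of $(I,k)$ as follows.

\emph{Case 1: some vertex $v$ has a demand.} The \emph{deletion child} is
$(I-v,k-1)$. If $v$ has exactly one demand $a$, there is also a \emph{fixing
child} $(I',k)$, where $I'$ is obtained from $I-v$ by adding $\pi_{vu}(a)$ to
$L(u)$ for every edge $vu$. The labellings of $I'$ correspond to the labellings
of $I$ that give $v$ the label $a$, with the same cost and the same deleted
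vertices.

\emph{Case 2: there are no demands.} The empty labelling shows that
$\lambda(I)=0$. Pick any vertex $v$. For every $a\in\Sigma$ there is a
\emph{starting child} $(I_a,k)$, where $I_a$ is $I$ with the demand $a$ placed on
$v$. For a group instance we use only the child in which $a$ is the identity.
Nothing is lost by this: in the absence of demands, we may multiply all labels of
a labelling on the left by any one group element.

In both cases, $(I,k)$ is positive if and only if some child is.

\begin{claim}
No child has a larger gap than $(I,k)$. A child with the same gap is positive
whenever $(I,k)$ is.
\end{claim}
\begin{proof}
Take a minimum-cost labelling of the child, and read it as a labelling $\beta$ of
$I$.

For the deletion child, the cost grows by $c_\beta(v)\le2$, so
$\lambda(I)\le\lambda(I-v)+2$. If equality holds, then $\beta$ has minimum cost
in $I$ and forces two labels on $v$. The optimal labelling given by
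Lemma~\ref{lem:persist} extends $\beta$, and must therefore delete $v$.

For the fixing child, the cost is unchanged, so $\lambda(I)\le\lambda(I')$. If
equality holds, then $\beta$ has minimum cost in $I$, and
Lemma~\ref{lem:persist} gives an optimal labelling in which $v$ has label $a$.

For a starting child, $\lambda(I)=0\le\lambda(I_a)$. If equality holds, then
$\beta(v)=a$, since $v$ would otherwise have positive cost in $I_a$. Also $\beta$
has cost $0$ in $I$, and we conclude as for the fixing child.
\end{proof}

The algorithm is now clear. If some child has the same gap as $(I,k)$, we recurse
on one such child only; otherwise we recurse on all children. The recursion has
depth at most $2n$, since Case~1 removes a vertex and Case~2 is followed by
Case~1. The gap is an integer, never increases, and decreases whenever we branch.
Hence a path from the root contains at most $2k-\lambda(I)+1\le 2k+1$ branchings.
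For group instances all branchings are binary, so there are at most $2\cdot4^k$
leaves.

For arbitrary instances, a branching in Case~2 has $|\Sigma|$ children, each with
$\lambda\ge1$. Fixing a vertex never lowers $\lambda$, so a deletion must occur
before Case~2 applies again. Thus at most $k+1$ of the branchings on a path come
from Case~2, and the product of the numbers of children along the path is at most
$|\Sigma|^{k+1}2^k$. By induction, a tree has no more leaves than the largest
such product.
\end{proof}

\section{Solving the relaxation}
\label{sec:solve}

It remains to compute $\lambda=\lambda(I)$. We do so by comparing it with the
weights of inconsistent walks.

\subsection{Conflicts and shortest paths}

Consider a walk $W=v_0\ldots v_\ell$, with $\ell\ge0$, together with demands
$a\in L(v_0)$ and $b\in L(v_\ell)$. Carrying $a$ forwards along $W$ by the edge
permutations gives labels $a=a_0,\ldots,a_\ell$, and carrying $b$ backwards gives
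labels $b=b_\ell,\ldots,b_0$. We call $W$ a \emph{conflict} if $a_i\ne b_i$ for
some $i$, and hence for every $i$. For vertex weights $x$, we write
$x(W)=\sum_{i=0}^\ell x(v_i)$, counting repeated vertices with multiplicity, and
$x(V)=\sum_{v\in V}x(v)$.

\begin{lemma}
\label{lem:hit}
For every labelling $\beta$ and every conflict $W$, we have $c_\beta(W)\ge2$.
\end{lemma}
\begin{proof}
If $\beta$ labelled all of $W$, we would have $a_i=\beta(v_i)=b_i$. So let $i$ and
$j$ be the first and last positions of $W$ whose vertex is deleted. Then
$a_i\in L_\beta(v_i)$ and $b_j\in L_\beta(v_j)$. If $i<j$, each of the two
positions contributes at least $1$. If $i=j$, this position contributes $2$.
\end{proof}

Conversely, if all conflicts are heavy, then some labelling is cheap.

\begin{lemma}
\label{lem:round}
Given non-negative vertex weights $x$, we can in polynomial time either conclude
that $\lambda=0$, or find a conflict $W$ with $\lambda\cdot x(W)\le 2x(V)$.
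\end{lemma}
\begin{proof}
We run Dijkstra's algorithm, viewed as the following process. At time $0$, every
vertex is \emph{offered} its demands. A vertex $v$ adopts the first label offered
to it, breaking ties arbitrarily; call this label $\psi(v)$ and the time $d(v)$.
At time $d(v)+x(v)$, it offers $\pi_{vu}(\psi(v))$ to $u$ along every edge $vu$.
Let $e(v)\ge d(v)$ be the first time at which $v$ is offered a label other than
$\psi(v)$. The time of an event that never occurs is $\infty$.

For $\theta\ge0$, let $\beta_\theta$ be the restriction of $\psi$ to the vertices
with $d(v)+x(v)\le\theta$. Then $L_{\beta_\theta}(v)$ is exactly the set of labels
offered to $v$ up to time $\theta$. If every $e(v)$ is infinite, then for large
$\theta$ the map $\beta_\theta$ is a labelling of cost $0$, and we are done.

Otherwise, note that an offer made at time $t$ can be traced back to a demand,
through a path of senders of total weight $t$. So if $e(v)$ is finite, then
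joining the paths behind the two different offers to $v$ gives a conflict through
$v$ of weight $d(v)+x(v)+e(v)$. Let $W$ be the lightest of these conflicts, and
put $\tau=x(W)/2$. Thus
\begin{equation}
\label{eq:heavy}
d(v)+x(v)+e(v)\ge2\tau\qquad\text{for all }v\in V.
\end{equation}

Let $0\le\theta<\tau$. By~\eqref{eq:heavy}, every $v$ in the domain of
$\beta_\theta$ has $e(v)\ge2\tau-\theta>\theta$. Hence $\beta_\theta$ is a
labelling, and $c(\beta_\theta)\ge\lambda$. Writing $[\cdot]$ for the indicator of
a condition, we have
\[
c_{\beta_\theta}(v)=[\,d(v)\le\theta<d(v)+x(v)\,]+[\,e(v)\le\theta\,].
\]
Integrate this over $\theta\in[0,\tau)$. If $e(v)\ge\tau$, the result is at most
$x(v)$. If $e(v)<\tau$, it is at most $(\tau-d(v))+(\tau-e(v))$, which is again at
most $x(v)$ by~\eqref{eq:heavy}. Summing over $v$ gives $\tau\lambda\le x(V)$.
\end{proof}

\subsection{Reweighting}

Lemma~\ref{lem:round} gives the upper bound $2x(V)/x(W)$ on $\lambda$. To make it
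tight, we increase the weights along $W$ and try again.

\begin{lemma}
\label{lem:compute}
The value $\lambda(I)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Put $N=2n+1$, so that $\lambda+1\le N$, and $T=N^4$. Start with $x(v)=1$ for all
$v$, and perform $T$ rounds as follows. Apply Lemma~\ref{lem:round}, and stop if
it reports that $\lambda=0$. Otherwise, record the ratio $2x(V)/x(W)$, and
multiply every weight $x(v)$ by $1+m(v)/(2N)$, where $m(v)$ is the number of
visits of $W$ to $v$. Since $m(v)\le2$ by the construction of $W$, the weights
have polynomially many bits.

Every recorded ratio is at least $\lambda$. We claim that one of them is less than
$\lambda+1$, so that $\lambda$ is the integer part of the smallest ratio. Suppose
not. Then in each round, $x(V)$ increases by
\[
\frac{x(W)}{2N}\le\frac{x(V)}{N(\lambda+1)}.
\]
On the other hand, let $\beta$ be a labelling of minimum cost, and consider the
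product $\Phi=\prod_v x(v)^{c_\beta(v)}$. It is initially $1$, and is always at
most $x(V)^\lambda$. By Lemma~\ref{lem:hit}, each round multiplies it by
\[
\prod_v\Bigl(1+\frac{m(v)}{2N}\Bigr)^{c_\beta(v)}
\ge1+\frac{c_\beta(W)}{2N}\ge1+\frac1N.
\]
After $T$ rounds, we therefore have
\[
\Bigl(1+\frac1N\Bigr)^T\le\Phi\le
n^\lambda\exp\Bigl(\frac TN\cdot\frac{\lambda}{\lambda+1}\Bigr).
\]
Take logarithms, and use $\ln(1+\frac1N)\ge\frac1N-\frac1{2N^2}$ and
$\frac\lambda{\lambda+1}\le1-\frac1N$. This gives
$T/(2N^2)\le\lambda\ln n<N^2/2$, contradicting $T=N^4$.
\end{proof}

\section{Group Feedback Vertex Set}
\label{sec:gfvs}

We can now derive the main theorem. A \emph{$\Gamma$-labelled graph}, for a group
$\Gamma$, carries elements $g(u,v)=g(v,u)^{-1}\in\Gamma$ on its edges $uv$. As
in~\cite{CPP,IWY}, \emph{oracle access} to $\Gamma$ means that we may multiply,
invert and compare elements, and ask for the identity.

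\parameterizedproblem{Group Feedback Vertex Set}%
{A $\Gamma$-labelled graph $G=(V,E)$ and an integer $k$.}{$k$}%
{Are there a set $X$ of at most $k$ vertices and a map
$\phi\colon V\setminus X\to\Gamma$ such that $\phi(u)g(u,v)=\phi(v)$ for every
edge $uv$ of $G-X$?}

\begin{theorem}
\label{thm:gfvs}
Given only oracle access to the group, \textsc{Group Feedback Vertex Set} has a
deterministic $O^*(4^k)$-time algorithm.
\end{theorem}
\begin{proof}
The question is whether $\OPT(I)\le k$ for the group instance $I$ with
$\pi_{uv}(a)=a\cdot g(u,v)$ and no demands. Apply Lemma~\ref{lem:branch}, with
Lemma~\ref{lem:compute} as the black box. These algorithms only evaluate edge
permutations, compare labels and use the identity element, all of which the oracle
supports. The vertices deleted along an accepting branch form a solution $X$.
\end{proof}

\subsection{Unique Label Cover}

The vertex-deletion version of \textsc{Unique Label Cover} asks whether
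$\OPT(I)\le k$ for an instance $I$ without demands, over a finite set $\Sigma$,
with the permutations given explicitly. The edge-deletion version asks for an
assignment of labels to all vertices that violates at most $k$ edges. Both are
trivial if $|\Sigma|=1$.

\begin{theorem}
\label{thm:ulc}
For $|\Sigma|\ge2$, both versions of \textsc{Unique Label Cover} can be solved in
time $O^*((2|\Sigma|)^k)$, and hence in time $O^*(|\Sigma|^{2k})$.
\end{theorem}
\begin{proof}
For vertex deletion, combine Lemmas~\ref{lem:branch} and~\ref{lem:compute}. Edge
deletion reduces to vertex deletion in the usual way. Replace each vertex by $k+1$
copies. Replace each edge $uv$ by a new vertex, joined to the copies of $u$ by the
identity and to the copies of $v$ by $\pi_{uv}$. Deleting violated edges
corresponds to deleting their new vertices. Conversely, $k$ vertex deletions leave
a copy of every original vertex, and the labels of these copies satisfy every edge
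whose new vertex survives.
\end{proof}

\subsection{Implications}

The reduction above preserves group instances, so \textsc{Group Feedback Edge
Set} is also solved in time $O^*(4^k)$. The same holds for \textsc{Subset Feedback
Vertex Set}, by the reduction in~\cite{CPP}. For group instances with demands, the
proof of Lemma~\ref{lem:branch} gives the sharper bound $O^*(2^{2k-\lambda(I)})$.
The following shows that this is the familiar parameterization above the LP
optimum, and that the LP is half-integral.

\begin{corollary}
\label{cor:lp}
Consider the LP that minimises $x(V)$ over all $x\ge0$ with $x(W)\ge1$ for every
conflict $W$. Its optimum is $\lambda/2$, and is attained in $\{0,\half,1\}^V$.
\end{corollary}
\begin{proof}
If $\beta$ has minimum cost, then $c_\beta/2$ is feasible by
Lemma~\ref{lem:hit}. Every feasible $x$ has $x(V)\ge\lambda/2$ by
Lemma~\ref{lem:round}.
\end{proof}

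\section{Conclusions and open problems}

We have seen that the $O^*(4^k)$-time algorithm for GFVS needs only an exchange
argument, shortest paths and reweighting. Two questions seem natural. First, our
cost function is defined through labels; is there an equally short argument for
general biased graphs~\cite{LW}? Second, we compute $\lambda$ from scratch at every
node of the search tree. Can the weights be reused, so as to approach the linear
running time of~\cite{IYY} without losing simplicity?

\begin{thebibliography}{99}

\bibitem{CM}
C.~Chekuri and V.~Madan.
Simple and fast rounding algorithms for directed and node-weighted multiway cuts.
In \emph{SODA}, 2016. arXiv:1507.04674.

\bibitem{CCHPP}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
Designing FPT algorithms for cut problems using randomized contractions.
\emph{SIAM J. Comput.}, 45(4):1171--1229, 2016.

\bibitem{CPP}
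M.~Cygan, M.~Pilipczuk, and M.~Pilipczuk.
On group feedback vertex set parameterized by the size of the cutset.
\emph{Algorithmica}, 74(2), 2016. arXiv:1112.6255.

\bibitem{CPPW}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, and J.~O. Wojtaszczyk.
On multiway cut parameterized above lower bounds.
\emph{ACM Trans. Comput. Theory}, 5(1), 2013.

\bibitem{GK}
N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional packing
problems.
\emph{SIAM J. Comput.}, 37(2):630--652, 2007.

\bibitem{GVY}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Multiway cuts in node weighted graphs.
\emph{J. Algorithms}, 50(1):49--61, 2004.

\bibitem{Guillemot}
S.~Guillemot.
FPT algorithms for path-transversal and cycle-transversal problems.
\emph{Discrete Optim.}, 8(1):61--71, 2011.

\bibitem{IWY}
Y.~Iwata, M.~Wahlstr\"om, and Y.~Yoshida.
Half-integrality, LP-branching, and FPT algorithms.
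\emph{SIAM J. Comput.}, 45(4):1377--1411, 2016. arXiv:1310.2841.

\bibitem{IYY}
Y.~Iwata, Y.~Yamaguchi, and Y.~Yoshida.
0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms.
In \emph{FOCS}, 2018. arXiv:1704.02700.

\bibitem{LW}
E.~Lee and M.~Wahlstr\"om.
LP-branching algorithms based on biased graphs.
arXiv:1610.06060. Preliminary version by M.~Wahlstr\"om in \emph{SODA}, 2017.

\bibitem{LNRRS}
D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan, and S.~Saurabh.
Faster parameterized algorithms using linear programming.
\emph{ACM Trans. Algorithms}, 11(2), 2014.

\bibitem{Marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351(3):394--406, 2006.

\end{thebibliography}

\appendix

\section{Half-integrality of the explicit LP}

Nothing above depends on this appendix. Its purpose is to show that averaging over
a threshold, as in Lemma~\ref{lem:round}, also replaces the exchange arguments by
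which the explicit LP of~\cite{IWY} was proved half-integral.

That LP models a valued CSP over a finite set $\Sigma$, with $|\Sigma|\ge2$ and
$0\notin\Sigma$. For every CSP variable $p$ and label $a$ it has a variable
$y_{p,a}\ge0$, with $y_{p,a}+y_{p,b}\le1$ for $a\ne b$, and some of these may be
fixed to $1$. For every CSP constraint it has a variable $z\ge0$, and the objective
is to minimise the sum of these. There are four types of constraint.
\begin{enumerate}
\item For a unary cost function $f\ge0$ on $p$, let $f(0)$ be the mean of the two
  smallest values of $f$ on $\Sigma$ (with multiplicity). We require
  $z\ge f(0)+(2y_{p,a}-1)(f(a)-f(0))$ for all $a\in\Sigma$.
\item For a soft equality on a set $S$ of variables, we require
  $z\ge|y_{p,a}-y_{q,a}|$ for all $p,q\in S$ and $a\in\Sigma$.
\item For a soft constraint $p=\pi(q)$, we require $z\ge|y_{p,\pi(a)}-y_{q,a}|$
  for all $a\in\Sigma$.
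\item For a soft constraint $(p=a\lor q=b)$, we require $z\ge1-y_{p,a}-y_{q,b}$.
\end{enumerate}

A \emph{relaxed assignment} $\phi$ takes values in $\Sigma\cup\{0\}$. We encode it
by letting $y_p$ be the unit vector of $\phi(p)$ if $\phi(p)\ne0$, and the
all-$\half$ vector otherwise. The least feasible $z$ is then the relaxed cost used
in~\cite{IWY}, which is as follows. For type~1 it is $f(\phi(p))$. For type~2 it is
$0$ if $\phi$ is constant on $S$, it is $1$ if two different non-zero values occur,
and it is $\half$ otherwise. Type~3 is type~2 on two variables, after renaming the
labels of $q$. For type~4 it is $0$ if $\phi(p)=a$ or $\phi(q)=b$, and otherwise
$\half$ for each of $\phi(p),\phi(q)$ that is non-zero.

\begin{theorem}
Some optimum of this LP encodes a relaxed assignment, and it can be found in
polynomial time.
\end{theorem}
\begin{proof}
Take any optimum, and choose $\theta$ uniformly from $[\half,1)$. Put $\phi(p)=a$
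if $y_{p,a}>\theta$, and $\phi(p)=0$ if there is no such $a$. This is well defined
and respects the variables fixed to $1$. We show that the expected cost of each
constraint is at most its value $z$. The theorem then follows by trying the
polynomially many different outcomes.

\emph{Type 1.} If $y_{p,a}>\half$ for some $a$, then the expected cost equals the
lower bound on $z$ given by $a$. Otherwise the cost is $f(0)$, which is at most the
lower bound given by a label that minimises $f$.

\emph{Types 2 and 3.} Let $M_a$ and $m_a$ be the maximum and minimum of $y_{p,a}$
over $p\in S$, so that $M_a-m_a\le z$. Let $a$ and $b$ be two labels with the
largest maxima, where $M_a\ge M_b$. Note that $m_a\le1-M_b$. The cost is
\[
\half\bigl([\,m_a\le\theta<M_a\,]+[\,\theta<M_b\,]\bigr).
\]
If $M_b\le\half$, its expectation is at most $M_a-m_a$. Otherwise it is at most
$(M_a-\half)+(M_b-\half)\le M_a-m_a$.

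\emph{Type 4.} Write $s=y_{p,a}$ and $t=y_{q,b}$, and assume by symmetry that
$s\le t$. The variable $p$ contributes $\half$ only if $t\le\theta<1-s$, and $q$
contributes $\half$ only if $\theta<1-t$. If $t\ge\half$, then $q$ never
contributes, and the expectation is at most $\max\{0,1-s-t\}\le z$. If $t<\half$,
it is at most $(\half-s)+(\half-t)\le z$.
\end{proof}

\end{document}
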